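\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\f}{\varphi}
\newcommand{\gaw}{A_a^{\varphi_1,\varphi_2}}

\begin{document}

\begin{abstract}
Cordero and Nicola proved that localization operators with symbols in
$W(L^p,L^q)$ and windows in $M^1$ are bounded on $W(L^r,L^s)$ when
$1/q\geq|1/r-1/2|$, and that this condition is sharp. We give a short
proof of both statements. Sufficiency follows, for all exponents at once,
from H\"older's inequality and one estimate for the local maxima of the
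\emph{short-time Fourier transform} (STFT). Necessity follows from two
pointwise limits, and is obtained for every pair of non-zero windows in
$M^1$. The same two ingredients give the sharp range for the boundedness
of the STFT on Wiener amalgam spaces.
\end{abstract}

\title[A Short Proof of Sharp Results for Localization Operators]
{A Short Proof of the Sharp Continuity Results for the Short-Time Fourier
Transform and for Localization Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) describes a signal $f$ by comparing
it with translated and modulated copies of a window $\f$. Put
$T_xf(t)=f(t-x)$, $M_\omega f(t)=e^{2\pi i\omega t}f(t)$, and
$U_z=M_\omega T_x$ for $z=(x,\omega)\in\rdd$. Then
\begin{equation}\label{stft}
V_\f f(z)=\langle f,U_z\f\rangle
=\int_{\rd}f(t)\,\overline{\f(t-x)}\,e^{-2\pi i\omega t}\,dt .
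\end{equation}
We take windows in the Feichtinger algebra $M^1$ (see Section 2), and
signals in the Wiener amalgam spaces $W(L^p,L^q)$, normed by
\begin{equation}\label{amalgam}
\|f\|_{W(L^p,L^q)}=\big\|\big(\|f\|_{L^p(k+\cQ)}\big)_{k\in\zd}\big\|_{\ell^q},
\qquad \cQ=[0,1)^d .
\end{equation}
These include the Lebesgue spaces $L^p=W(L^p,L^p)$. After the
$L^p$ estimates of Lieb \cite{Lieb}, the action of the STFT on amalgam
spaces was determined by Cordero and Nicola \cite{CN} (see Propositions
\ref{stftsuf} and \ref{stftnec} below):

\smallskip
\textit{For $\f\in M^1\setminus\{0\}$, the map $V_\f$ is bounded from
$W(L^p,L^q)(\rd)$ to $W(L^p,L^q)(\rdd)$ if and only if $q\geq2$ and
$p\geq q'$.}
\smallskip

The main subject of \cite{CN}, and of this note, is the class of
localization operators, which goes back to Berezin \cite{Berezin} and
Daubechies \cite{Daubechies}. Such an operator multiplies the STFT of a
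signal by a symbol and then resynthesizes.

\begin{definition}
The localization operator $\gaw$ with symbol $a$ and windows $\f_1,\f_2$
is given by
\begin{equation}\label{weak}
\langle\gaw f,g\rangle=\int_{\rdd}a\,V_{\f_1}f\,\overline{V_{\f_2}g}\,dz,
\qquad g\in\cS(\rd).
\end{equation}
\end{definition}

Boundedness on modulation spaces was studied in \cite{CG}, and partial
results on Lebesgue spaces appear in \cite{BOW,BW}. The complete answer on
Lebesgue and amalgam spaces is the main theorem of \cite{CN} (Theorems 4.5,
5.3 and 5.4 of the arXiv version). We prove it in the following form (see
Theorems \ref{suf} and \ref{nec}).

\smallskip
\textit{Let $1\leq p,q,r,s\leq\infty$ and $\f_1,\f_2\in M^1\setminus\{0\}$.
The operator $\gaw$ is bounded on $W(L^r,L^s)(\rd)$ for every
$a\in W(L^p,L^q)(\rdd)$ if and only if}
\begin{equation}\label{range}
\frac1q\geq\left|\frac1r-\frac12\right|.
\end{equation}
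\textit{In that case its norm is at most
$C\|a\|_{W(L^p,L^q)}\|\f_1\|_{M^1}\|\f_2\|_{M^1}$.}
\smallskip

This is slightly more than is shown in \cite{CN}, where necessity is proved
for smooth, compactly supported, non-negative windows equal to $1$ at the
origin.

In \cite{CN}, sufficiency is assembled from separate cases. For $q\leq2$
the integral kernel is estimated and a Schur test for amalgam spaces is
applied. For $(q,r)=(\infty,2)$ both signals and both windows are
decomposed, and Bernstein's inequality is used. Complex interpolation and
duality give the remaining exponents. Necessity rests on a stationary phase
bound and a positivity argument for the kernel, with a further interpolation
when $r$ or $s$ is infinite. Sufficiency can also be deduced, by passing to
the Weyl symbol, from the theorem on pseudodifferential operators in
\cite[Section 3]{CN2}, whose proof again interpolates between two endpoint
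cases. Guo and Zhao \cite{GZ} extend that theorem by means of Gabor
expansions and Khinchin's inequality. Finally, the note \cite{C11} gives a
shorter proof of the sufficiency part of \cite{CN} and surveys the
optimality results. Only its abstract was available to us, so we cannot
compare the two arguments or exclude an overlap with Section 4.

The proof below has no division into cases. It uses no kernel, no Schur
test, no Weyl calculus and no interpolation of function spaces. Its only
inputs from harmonic analysis are the inversion formula for the STFT and
classical facts on the Fourier transform, notably the Hausdorff--Young
inequality. The idea is to take the norm in frequency \emph{before} the norm
in time. If $f\in W(L^u,L^s)$ with $u\leq2$, the maxima of $|V_\f f|$ on unit
cubes are $\ell^{u'}$ in frequency and $\ell^s$ in time. Apply this to both
factors in \eqref{weak}. In time, $\ell^s$ pairs with $\ell^{s'}$. In
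frequency, \eqref{range} is exactly the condition for H\"older's inequality.
For the converse we do not evaluate the operator at all: we let $a$ absorb
the phase of the integrand in \eqref{weak} on a box.

The tools themselves are known. Controlling local maxima through the
reproducing formula is a device of Feichtinger and Gr\"ochenig \cite{FG};
see \cite[Lemma 11.3.3 and Theorem 12.2.1]{book}, of which Lemma
\ref{max} is a variant. Applying Hausdorff--Young in the frequency variable
is Lieb's method \cite{Lieb}. The closest precedent we know for Section 4 is
the endpoint $r=2$ in \cite[Section 3]{CN2}, where Parseval's formula in
frequency is followed by H\"older's inequality in time. The exponent
$\min\{r,2\}$ also occurs in \cite{GZ}, and concentrated bumps and chirps are
already the test functions of \cite{CN}.

\medskip\noindent
Section 2 collects the preliminaries. Section 3 contains the two lemmata on
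which everything rests, and the results for the STFT. Sections 4 and 5 prove
the two halves of the main theorem. Section 6, which is not needed for it,
treats windows in Lebesgue spaces.

\medskip
\textbf{Notation.} All exponents lie in $[1,\infty]$, and $p'$ is conjugate
to $p$. We write $xy$ for the scalar product,
$\langle f,g\rangle=\int f\bar g$, and
$\hat f(\omega)=\int f(t)e^{-2\pi it\omega}dt$. The Schwartz class is $\cS$,
and $\mathcal C_0^\infty$ denotes the smooth functions with compact support.
The symbols $\lesssim$ and $\gtrsim$ hide positive constants. In the
necessity arguments these may depend on the windows, but never on the
parameter $\lambda$.

\section{Time-Frequency Methods}

\subsection{STFT properties}
Fix a real function $\gamma\in\mathcal C_0^\infty(\rd)$, supported in $\cQ$,
with $\|\gamma\|_2=1$. The space $M^1$ consists of the tempered distributions
$\f$ with $\|\f\|_{M^1}:=\|V_\gamma\f\|_1<\infty$; other non-zero Schwartz
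windows give equivalent norms. We use two standard facts
\cite[Section 11.2]{book}: $V_\gamma\gamma\in\cS(\rdd)$, and the inversion
formula
\begin{equation}\label{inversion}
\f=\int_{\rdd}V_\gamma\f(w)\,U_w\gamma\,dw .
\end{equation}
The norms of $U_w\gamma$ in $L^1$ and $L^\infty$, and of its Fourier
transform in $L^1$, do not depend on $w$. Hence, for $\f\in M^1$, formula
\eqref{inversion} holds pointwise, $\f$ is bounded and continuous, and
$\f,\hat\f\in L^1$.

\begin{lemma}\label{change}
If $\f\in M^1$ and $f\in W(L^1,L^\infty)$, then the integral \eqref{stft}
converges absolutely, $V_\f f$ is continuous, and
\begin{equation}\label{changeeq}
|V_\f f(z)|\leq\int_{\rdd}|V_\gamma\f(w)|\,|V_\gamma f(z+w)|\,dw,
\qquad z\in\rdd .
\end{equation}
\end{lemma}
\begin{proof}
Insert \eqref{inversion} into \eqref{stft}. Fubini's theorem applies because
$\sup_x\|fT_x\gamma\|_1<\infty$, and $U_zU_w$ equals $U_{z+w}$ times a
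continuous unimodular factor. This gives \eqref{changeeq}. Continuity
follows by dominated convergence, as $V_\gamma f$ is bounded and continuous.
\end{proof}

\subsection{Function Spaces}
On $\rdd$ the norm \eqref{amalgam} is formed with the cubes
$\cQ_{k,n}=(k+\cQ)\times(n+\cQ)$, $k,n\in\zd$. It is immediate from the
definition that $\|f\|_{W(L^p,L^q)}$ increases with $p$ and decreases with
$q$, so that every amalgam space lies in $W(L^1,L^\infty)$, and that
\begin{equation}\label{holder}
\|fg\|_1\leq\|f\|_{W(L^p,L^q)}\|g\|_{W(L^{p'},L^{q'})}.
\end{equation}
For functions $F(x,\omega)$ and sequences $c=(c_{k,n})$ we set
\[
\|F\|_{L^sL^t}=\big\|\,\|F(x,\cdot)\|_{t}\,\big\|_{L^s_x},\qquad
\|c\|_{\ell^s\ell^t}=\big\|\,\|c_{k,\cdot}\|_{\ell^t}\,\big\|_{\ell^s_k}.
\]
The first norm is translation invariant. The second is the $L^sL^t$ norm of
the step function equal to $c_{k,n}$ on $\cQ_{k,n}$. Finally, the local
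maxima of a continuous function $F$ form the sequence
\[
F^\sharp_{k,n}=\sup_{\cQ_{k,n}}|F| .
\]

\section{Boundedness of the STFT}

The first lemma supplies all the upper bounds on amalgam spaces, and the
second all the lower bounds.

\begin{lemma}\label{max}
Let $1\leq u\leq2$, $\f\in M^1$ and $f\in W(L^u,L^s)$. Then
\[
\|(V_\f f)^\sharp\|_{\ell^s\ell^{u'}}\lesssim\|\f\|_{M^1}\|f\|_{W(L^u,L^s)}.
\]
\end{lemma}
\begin{proof}
Apply \eqref{changeeq} twice, first with the window $\f$ and then with the
window $\gamma$. For $z,h\in\rdd$ this gives
\[
|V_\f f(z+h)|\leq\iint|V_\gamma\f(w)|\,|V_\gamma\gamma(w'-h)|\,
|V_\gamma f(z+w+w')|\,dw\,dw' .
\]
The function $\Gamma(w')=\sup_{h\in[-1,1]^{2d}}|V_\gamma\gamma(w'-h)|$ is
integrable, since $V_\gamma\gamma\in\cS$. For every $z\in\cQ_{k,n}$ we obtain
\[
(V_\f f)^\sharp_{k,n}\leq\iint|V_\gamma\f(w)|\,\Gamma(w')\,
|V_\gamma f(z+w+w')|\,dw\,dw' .
\]
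Take the $L^sL^{u'}$ norm in $z$. By Minkowski's inequality,
\[
\|(V_\f f)^\sharp\|_{\ell^s\ell^{u'}}
\leq\|\f\|_{M^1}\|\Gamma\|_1\|V_\gamma f\|_{L^sL^{u'}} .
\]
Now $V_\gamma f(x,\cdot)$ is the Fourier transform of $fT_x\gamma$. For
$x\in k+\cQ$, the Hausdorff--Young inequality yields
\[
\|V_\gamma f(x,\cdot)\|_{u'}\leq\|fT_x\gamma\|_u
\leq\|\gamma\|_\infty\sum_{j\in\{0,1\}^d}\|f\|_{L^u(k+j+\cQ)} .
\]
Therefore $\|V_\gamma f\|_{L^sL^{u'}}\leq2^d\|\gamma\|_\infty\|f\|_{W(L^u,L^s)}$.
\end{proof}

Our test functions are a bump and a chirp. For $\lambda=1,2,\dots$ let
\[
f_\lambda(t)=\lambda^d\gamma(\lambda t),\qquad
g_\lambda(t)=e^{-\pi(1-i\lambda)|t|^2}.
\]
Since $f_\lambda$ is supported in $\cQ$ and $|g_\lambda|$ does not depend on
$\lambda$, for all $r,s$ we have
\begin{equation}\label{norms}
\|f_\lambda\|_{W(L^r,L^s)}\lesssim\lambda^{d/r'},\qquad
\|g_\lambda\|_{W(L^r,L^s)}\lesssim1 .
\end{equation}
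Given a positive integer $N$, put
$E_\lambda=(-N,N)^d\times(-\lambda N,\lambda N)^d$. Up to a null set this box
is a union of $(2N)^{2d}\lambda^d$ cubes $\cQ_{k,n}$, so for all $p,q$
\begin{equation}\label{box}
\|\chi_{E_\lambda}\|_{W(L^p,L^q)}\lesssim\lambda^{d/q}.
\end{equation}

\begin{lemma}\label{test}
Let $\f,\psi\in M^1\setminus\{0\}$. If $N$ is fixed large enough, then for
all large $\lambda$
\[
\int_{E_\lambda}|V_\f f_\lambda|\gtrsim\lambda^d,\qquad
\int_{E_\lambda}|V_\psi g_\lambda|\gtrsim\lambda^{d/2},\qquad
\int_{E_\lambda}|V_\f f_\lambda|\,|V_\psi g_\lambda|\gtrsim\lambda^{d/2}.
\]
\end{lemma}
\begin{proof}
Fix $x,\xi\in\rd$ and let $\lambda\to\infty$. By dominated convergence,
\begin{equation}\label{lim1}
V_\f f_\lambda(x,\lambda\xi)
=\int\gamma(t)\,\overline{\f(t/\lambda-x)}\,e^{-2\pi i\xi t}\,dt
\longrightarrow\overline{\f(-x)}\,\hat\gamma(\xi).
\end{equation}
With $c=1-i\lambda$ we have
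$\hat g_\lambda(\omega)=c^{-d/2}e^{-\pi|\omega|^2/c}$, so Parseval's formula
gives
\[
V_\psi g_\lambda(x,\lambda\xi)=\hat g_\lambda(\lambda\xi)
\int e^{-\pi(2\lambda\xi\eta+|\eta|^2)/c}\,e^{2\pi ix\eta}\,
\overline{\hat\psi(\eta)}\,d\eta .
\]
Here $\operatorname{Re}(1/c)=1/(1+\lambda^2)$ and $\lambda/c\to i$. Thus
$\lambda^{d/2}|\hat g_\lambda(\lambda\xi)|\to e^{-\pi|\xi|^2}$, while the first
exponential under the integral has modulus at most $e^{\pi|\xi|^2}$ and tends
to $e^{-2\pi i\xi\eta}$. Since $\hat\psi\in L^1$, dominated convergence and
Fourier inversion give
\begin{equation}\label{lim2}
\lambda^{d/2}|V_\psi g_\lambda(x,\lambda\xi)|\longrightarrow
e^{-\pi|\xi|^2}|\psi(\xi-x)| .
\end{equation}
The set where $\f(-x)\psi(\xi-x)\neq0$ is open and non-empty, and the
real-analytic function $\hat\gamma$ does not vanish on any non-empty open
set. Hence the two limits, which are continuous in $(x,\xi)$, are both
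non-zero at some point. Choose $N$ so that $E_1$ contains this point. The
three bounds follow from the substitution $\omega=\lambda\xi$ and Fatou's
lemma on $E_1$.
\end{proof}

\subsection{Sufficient conditions on $W(L^p,L^q)$}

\begin{proposition}\label{stftsuf}
If $q\geq2$, $p\geq q'$ and $\f\in M^1$, then
\[
\|V_\f f\|_{W(L^p,L^q)}\lesssim\|\f\|_{M^1}\|f\|_{W(L^p,L^q)},
\qquad f\in W(L^p,L^q).
\]
\end{proposition}
\begin{proof}
The left-hand side is at most $\|(V_\f f)^\sharp\|_{\ell^q\ell^q}$. Apply
Lemma \ref{max} with $u=q'$ and $s=q$, and use $q'\leq p$.
\end{proof}

\subsection{Necessary conditions on $W(L^p,L^q)$}

\begin{proposition}\label{stftnec}
Let $\f\in M^1\setminus\{0\}$. If
$\|V_\f f\|_{W(L^p,L^q)}\leq C\|f\|_{W(L^p,L^q)}$ for all $f\in\cS$, then
$q\geq2$ and $p\geq q'$.
\end{proposition}
\begin{proof}
By \eqref{holder} and \eqref{box},
$\int_{E_\lambda}|V_\f f|\lesssim\lambda^{d/q'}\|f\|_{W(L^p,L^q)}$. Take
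$f=g_\lambda$ and then $f=f_\lambda$. Lemma \ref{test} and \eqref{norms} give
$\frac12\leq\frac1{q'}$ and $1\leq\frac1{q'}+\frac1{p'}$.
\end{proof}

\section{Sufficient Boundedness Conditions for Localization Operators}

\begin{theorem}\label{suf}
Assume \eqref{range}, and let $a\in W(L^p,L^q)(\rdd)$ and
$\f_1,\f_2\in M^1$. Then $\gaw$ is defined by \eqref{weak} on the whole of
$W(L^r,L^s)(\rd)$, and
\[
\|\gaw f\|_{W(L^r,L^s)}\lesssim
\|a\|_{W(L^p,L^q)}\|\f_1\|_{M^1}\|\f_2\|_{M^1}\|f\|_{W(L^r,L^s)} .
\]
\end{theorem}
\begin{proof}
Put $u=\min\{r,2\}$ and $v=\min\{r',2\}$. Then
$\frac1{u'}+\frac1{v'}=1-|\frac1r-\frac12|$, so \eqref{range} says that
\[
\frac1q+\frac1{u'}+\frac1{v'}\geq1 .
\]
This is the condition under which H\"older's inequality for sequences gives
$\ell^q\cdot\ell^{u'}\cdot\ell^{v'}\subset\ell^1$. Let
$f\in W(L^u,L^s)$ and $g\in W(L^v,L^{s'})$, and write
$a_{k,n}=\int_{\cQ_{k,n}}|a|$, $F=(V_{\f_1}f)^\sharp$,
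$G=(V_{\f_2}g)^\sharp$. H\"older's inequality in $n$, then in $k$, and Lemma
\ref{max} give
\begin{equation}\label{bilinear}
\begin{aligned}
\int_{\rdd}|a\,V_{\f_1}f\,V_{\f_2}g|
&\leq\sum_{k,n}a_{k,n}F_{k,n}G_{k,n}\\
&\leq\sup_k\|a_{k,\cdot}\|_{\ell^q}\,
\|F\|_{\ell^s\ell^{u'}}\|G\|_{\ell^{s'}\ell^{v'}}\\
&\lesssim K\,\|f\|_{W(L^u,L^s)}\|g\|_{W(L^v,L^{s'})},
\end{aligned}
\end{equation}
where $K=\|a\|_{W(L^p,L^q)}\|\f_1\|_{M^1}\|\f_2\|_{M^1}$.

It remains to read \eqref{bilinear} as an operator bound. Since $v<\infty$,
the right-hand side of \eqref{weak} is represented, on compactly supported
$g\in L^v$, by a function $\gaw f\in L^{v'}_{\rm loc}$. Taking the supremum
over those $g$ with $\|g\|_{W(L^v,L^{s'})}\leq1$, we get
\begin{equation}\label{gain}
\|\gaw f\|_{W(L^{v'},L^s)}\lesssim K\|f\|_{W(L^u,L^s)} .
\end{equation}
The representation extends to $g\in\cS$ by truncation. As $u\leq r\leq v'$,
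the theorem follows.
\end{proof}

\begin{remark}\rm
The proof gives more than the statement. By \eqref{gain}, the operator maps
$W(L^{\min\{r,2\}},L^s)$ into $W(L^{\max\{r,2\}},L^s)$. Moreover, only
$\sup_k\|a_{k,\cdot}\|_{\ell^q}$ was used, so the symbol need not decay in
the time variable.
\end{remark}

\section{Necessary Boundedness Conditions for Localization Operators}

\begin{theorem}\label{nec}
Let $\f_1,\f_2\in M^1\setminus\{0\}$. Each of the following assumptions
implies \eqref{range}.
\begin{itemize}
\item[(i)] There is $C>0$ such that, for all $a\in\cS(\rdd)$ and
$f\in\cS(\rd)$,
\[
\|\gaw f\|_{W(L^r,L^s)}\leq C\|a\|_{W(L^p,L^q)}\|f\|_{W(L^r,L^s)}.
\]
\item[(ii)] For every $a\in W(L^p,L^q)$ there is $C_a>0$ such that, for all
$f\in\cS(\rd)$,
\[
\|\gaw f\|_{W(L^r,L^s)}\leq C_a\|f\|_{W(L^r,L^s)}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
Either assumption implies that, for all Schwartz functions $a,f,g$,
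\begin{equation}\label{trilinear}
\Big|\int_{\rdd}a\,V_{\f_1}f\,\overline{V_{\f_2}g}\,\Big|\lesssim
\|a\|_{W(L^p,L^q)}\|f\|_{W(L^r,L^s)}\|g\|_{W(L^{r'},L^{s'})}.
\end{equation}
Under (i) this is \eqref{holder}. Under (ii), consider the functionals
$a\mapsto\langle\gaw f,g\rangle$ on the Banach space $W(L^p,L^q)$, where
$f,g\in\cS$ lie in the unit balls of $W(L^r,L^s)$ and $W(L^{r'},L^{s'})$.
Each is continuous, by \eqref{bilinear} with $u=v=2$, which is valid for
every $q$. They are pointwise bounded by (ii) and \eqref{holder}. So
\eqref{trilinear} follows from the uniform boundedness principle.

Choose $N$ so that Lemma \ref{test} holds for both orderings of
$\f_1,\f_2$. In \eqref{trilinear} take the supremum over
$a\in\mathcal C_0^\infty(E_\lambda)$ with $|a|\leq1$. By \eqref{box},
\[
\int_{E_\lambda}|V_{\f_1}f|\,|V_{\f_2}g|\lesssim
\lambda^{d/q}\|f\|_{W(L^r,L^s)}\|g\|_{W(L^{r'},L^{s'})}.
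\]
Now take $(f,g)=(f_\lambda,g_\lambda)$ and then
$(f,g)=(g_\lambda,f_\lambda)$. Lemma \ref{test} and \eqref{norms} give
\[
\lambda^{d/2}\lesssim\lambda^{d/q+d/r'},\qquad
\lambda^{d/2}\lesssim\lambda^{d/q+d/r}.
\]
Letting $\lambda\to\infty$ we find $\frac1q\geq\frac1r-\frac12$ and
$\frac1q\geq\frac12-\frac1r$, which is \eqref{range}.
\end{proof}

\section{Further results}

For symbols in $L^q$ acting on $L^r$, larger window classes are allowed in
\cite[Theorem 6.2]{CN}. This too has a direct proof, with Young's inequality
in place of Lemma \ref{max}. Let $\cN_q=L^2$ if $q\geq2$, and let
$\cN_q=L^q\cap L^{q'}$, with the larger of the two norms, if $q\leq2$.

\begin{theorem}\label{lebesgue}
Assume \eqref{range}, and let $a\in L^q(\rdd)$ and $\f_1,\f_2\in\cN_q$. Then
$\gaw$ extends from $\cS$ to a bounded operator on $L^r(\rd)$, of norm at
most $K=\|a\|_q\|\f_1\|_{\cN_q}\|\f_2\|_{\cN_q}$.
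\end{theorem}
\begin{proof}
Let $f,g\in\cS$. If $1\leq u\leq\min\{2,r,\alpha\}$ and
$\frac1m=\frac1r+\frac1\alpha-\frac1u\geq0$, the inequalities of
Hausdorff--Young and Young give
\begin{equation}\label{young}
\|V_\f f\|_{L^mL^{u'}}\leq
\big\|\,|f|^u*|\f(-\,\cdot)|^u\big\|_{m/u}^{1/u}\leq\|f\|_r\|\f\|_\alpha .
\end{equation}
We claim that $|\langle\gaw f,g\rangle|\leq K\|f\|_r\|g\|_{r'}$. By symmetry
we may assume $r\leq2$. Choose
\[
\begin{array}{llll}
\frac1u=\frac12+\frac1q,& v=2,&\alpha=2&\quad\text{if }q\geq2,\\[3pt]
u=1,& v=q,&\alpha=\min\{r',q'\}&\quad\text{if }q<2.
\end{array}
\]
In the first case $u\leq r$ is precisely \eqref{range}. In both cases
\eqref{young} applies to $V_{\f_1}f$ with the exponents $(u,r,\alpha)$, and to
$V_{\f_2}g$ with $(v,r',\alpha')$. Indeed, the outer exponents $m_1,m_2$
satisfy
\[
\Big(\frac1{m_1},\frac1{m_2}\Big)=\Big(\frac1r-\frac1q,\frac1{r'}\Big)
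\quad\text{and}\quad
\Big(\frac1\alpha-\frac1{r'},\min\Big\{\frac1{q'},\frac1{r'}\Big\}\Big),
\]
respectively, and these numbers are non-negative. Since
$\frac1u+\frac1v=1+\frac1q$, we have
$\frac1{m_1}+\frac1{m_2}=\frac1{u'}+\frac1{v'}=\frac1{q'}$. H\"older's
inequality then gives
\[
\|V_{\f_1}f\,V_{\f_2}g\|_{q'}\leq
\|f\|_r\|g\|_{r'}\|\f_1\|_\alpha\|\f_2\|_{\alpha'} .
\]
When $q<2$, both $\alpha$ and $\alpha'$ lie in $[q,q']$, so in either case
the window norms are bounded by those of $\cN_q$. This proves the claim.

The value $r=2$ is always admissible, so $\gaw f$ is a function in $L^2$, and
the claim yields $\|\gaw f\|_r\leq K\|f\|_r$. For $r<\infty$ we extend by
density. For $r=\infty$ we take the adjoint of $A_{\bar a}^{\f_2,\f_1}$ acting
on $L^1$.
\end{proof}

Theorem \ref{nec}, with $p=q$ and $s=r$, shows that this range cannot be
enlarged for any pair of non-zero windows in $M^1$.

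\begin{thebibliography}{99}

\bibitem{Berezin} F.~A. Berezin, Wick and anti-Wick symbols of operators,
\emph{Mat. Sb. (N.S.)} 86(128) (1971), 578--610.

\bibitem{BOW} P. Boggiatto, A. Oliaro and M.~W. Wong, $L^p$ boundedness and
compactness of localization operators, \emph{J. Math. Anal. Appl.} 322
(2006), 193--206.

\bibitem{BW} P. Boggiatto and M.~W. Wong, Two-wavelet localization operators
on $L^p(\mathbb R^n)$ for the Weyl--Heisenberg group, \emph{Integral
Equations Operator Theory} 49 (2004), 1--10.

\bibitem{C11} E. Cordero et al., Some remarks on localization operators,
2011. Abstract at \texttt{iris.unito.it/handle/2318/78949}.

\bibitem{CG} E. Cordero and K. Gr\"ochenig, Time-frequency analysis of
localization operators, \emph{J. Funct. Anal.} 205 (2003), 107--131.

\bibitem{CN} E. Cordero and F. Nicola, Sharp continuity results for the
short-time Fourier transform and for localization operators,
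\emph{Monatsh. Math.} 162 (2011), 251--276; arXiv:0904.1508.

\bibitem{CN2} E. Cordero and F. Nicola, Pseudodifferential operators on
$L^p$, Wiener amalgam and modulation spaces, \emph{Int. Math. Res. Not.}
(2010), no.~10, 1860--1893; arXiv:0904.1691.

\bibitem{Daubechies} I. Daubechies, Time-frequency localization operators: a
geometric phase space approach, \emph{IEEE Trans. Inform. Theory} 34 (1988),
605--612.

\bibitem{FG} H.~G. Feichtinger and K. Gr\"ochenig, Banach spaces related to
integrable group representations and their atomic decompositions, I,
\emph{J. Funct. Anal.} 86 (1989), 307--340.

\bibitem{book} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{GZ} W. Guo and G. Zhao, Characterization of boundedness on Wiener
amalgam spaces of multilinear Rihaczek distributions, arXiv:2201.06434.

\bibitem{Lieb} E.~H. Lieb, Integral bounds for radar ambiguity functions and
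Wigner distributions, \emph{J. Math. Phys.} 31 (1990), 594--599.

\end{thebibliography}

\end{document}
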